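\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\h}{\mathbb{H}^2}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\H}{\mathcal{H}}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inv}{inv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\title[A Rogers-Ramanujan type formula for geodesics]{A Rogers-Ramanujan type formula for self-intersecting geodesics on triangle orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Theorems of Birman-Series type rest on upper bounds for the number of closed geodesics with few self-intersections. We count multicurves by self-intersection number exactly on an infinite family of closed hyperbolic orbifolds. On a sphere with three cone points of odd order, the generating function is a product of three Andrews-Gordon products, one for each cone point. For example, when the orders are 3, 3 and 5, there are as many multicurves with $K$ self-intersections as there are partitions of $K$ into parts congruent to $\pm 1$ modulo 5. The generating function is always modular, which gives the precise asymptotics of the count.
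\end{abstract}

\maketitle

\section{Introduction}

Let $s_1,s_2,s_3\geq 3$ be odd integers, not all equal to 3, and write $s_j=2k_j+1$. Let $T\subset\h$ be a triangle with angles $\pi/s_j$, let $W$ be the group generated by the reflections in its sides, and let $\Gamma<W$ be the orientation-preserving subgroup. Then $\O=\h/\Gamma$ is a sphere with three cone points. Its Euler characteristic is $\chi=\frac1{s_1}+\frac1{s_2}+\frac1{s_3}-1$.

A \textbf{closed geodesic} on $\O$ is a $\Gamma$-orbit of axes of hyperbolic elements, so closed geodesics are primitive and unoriented. A \textbf{multicurve} is a finite, possibly empty, sum of closed geodesics with positive integer multiplicities. For closed geodesics $\gamma$ and $\delta$, let $i(\gamma,\delta)$ be the number of $\Gamma$-orbits of ordered pairs consisting of an axis of $\gamma$ and an axis of $\delta$ that cross. We extend $i$ bilinearly. The \textbf{self-intersection number} of a multicurve $\alpha$ is
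\[
 \cro(\alpha)=\tfrac12\, i(\alpha,\alpha).
\]
Since $\Gamma$ has no element of order two, it acts freely on unordered pairs of crossing axes. Thus $\cro(\alpha)$ is an integer. It is the usual number of double points once $\alpha$ is put in general position.

Let $N(K)$ be the number of multicurves $\alpha$ on $\O$ with $\cro(\alpha)=K$. For $s=2k+1$, consider the Andrews-Gordon product
\[
 G_s(q)=\prod_{\substack{n\geq1\\ n\not\equiv 0,\pm k \bmod s}}\frac1{1-q^n}.
\]
Here $G_3=1$, and $G_5$ is the product in the first Rogers-Ramanujan identity.

\begin{theorem}
\label{thm:Product}
The numbers $N(K)$ are finite, and
\[
 \sum_{K\geq0}N(K)\,q^K=G_{s_1}(q)\,G_{s_2}(q)\,G_{s_3}(q).
\]
\end{theorem}

For cone orders $(3,3,5)$, the sequence $N(K)$ therefore begins $1,1,1,1,2,2,3,3,4,5$. In general, each $G_s$ is a theta function divided by Dedekind's eta function, up to a rational power of $q$. This gives the growth of $N(K)$.

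\begin{theorem}
\label{thm:Growth}
As $K\to\infty$,
\[
 N(K)\sim \frac12\Big(\frac{|\chi|}{2}\Big)^{1/4}\prod_{j=1}^3\frac{2\cos(\pi/2s_j)}{\sqrt{s_j}}\cdot\frac{e^{\pi\sqrt{2|\chi|K}}}{K^{3/4}}.
\]
The number of closed geodesics on $\O$ with at most $K$ self-intersections is $e^{(\pi+o(1))\sqrt{2|\chi|K}}$.
\end{theorem}

\begin{rem}
We do not treat cone points of even order. The normal form in Section \ref{sec:Galleries} uses that the orders are odd. Also, the exact formula counts multicurves. For single geodesics we only get the exponential growth rate.
\end{rem}

\subsection{Previous results for surfaces}

Birman and Series showed that the geodesics with a bounded number of self-intersections on a hyperbolic surface cover a nowhere dense set of Hausdorff dimension 1 \cite{BS85}. Sapir extended the dimension statement to geodesics whose subarcs of length $l$ have $o(l^2)$ self-intersections \cite{Sapir}. Her proof reduces the problem to bounding the number of closed geodesics of length at most $L$ with at most $K$ self-intersections.

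This counting problem has since been studied for its own sake. Aougab and Souto placed the number of mapping class group orbits of curves with at most $K$ self-intersections between two exponentials in $\sqrt K$ \cite{AS18}. Torkaman used related counts to bound the entropy of a geodesic current by a function of its self-intersection number \cite{Tor26}. For a surface with geodesic boundary, Parlier recently gave an upper bound of the form $p(L)e^{2\pi\sqrt{|\chi|K}}$ with $p$ a polynomial, and a similar bound for closed surfaces \cite{Par26}. The constant in his exponent is $\sqrt2$ times the one in the lower bound that comes from Lalley's work. Theorem \ref{thm:Growth} shows that on $\O$ the smaller constant is the true one.

Exact results have been confined to special ranges. Erlandsson and Souto computed the asymptotic frequency of multicurves with one or two self-intersections \cite{ES16}. On the triply punctured sphere, Chas, McMullen and Phillips counted the long geodesics whose self-intersection number differs from their combinatorial length by a fixed amount \cite{CMP19}.

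\subsection{Contrast with surfaces}

A closed surface has infinitely many multicurves with $K$ self-intersections, so one has to bound length or pass to orbits. The orbifold $\O$ has no simple closed geodesics, and neither step is needed. On the other hand, $\Gamma$ is not virtually free and does not split, so $\O$ has no spine or pants decomposition on which to do the count.

Theorem \ref{thm:Product} can also be read as a count of symmetric multicurves on a surface.

\begin{cor}
Suppose a finite group $H$ acts faithfully by isometries on a closed hyperbolic surface $X$, with quotient $\O$. Then the number of $H$-invariant multicurves on $X$ with $|H|K$ self-intersections is the coefficient of $q^K$ in $G_{s_1}G_{s_2}G_{s_3}$.
\end{cor}
\begin{proof}
Invariant multicurves on $X$ and multicurves on $\O$ lift to the same collections of axes. Since $\Gamma$ acts freely on crossing pairs, the self-intersection numbers differ by the factor $[\Gamma:\pi_1X]=|H|$.
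\end{proof}

For example, the group of order 21 acts on the Klein quartic with quotient of type $(3,3,7)$. The invariant multicurves with $21K$ self-intersections are equinumerous with the partitions of $K$ into parts congruent to $\pm1$ or $\pm2$ modulo 7.

\subsection{Structure of the paper}

In Section \ref{sec:Galleries}, we represent closed geodesics by galleries of triangles that avoid three forbidden words. These galleries have no excess crossings. One closed geodesic is represented twice, and all others once (Lemma \ref{lem:NormalForm}). Complete rewriting systems for triangle reflection groups go back to \cite{Her94,Mam02}, and Dehornoy and Pinsky coded the oriented geodesics on these orbifolds \cite{DP18}. What we need here is a normal form that is unchanged when a path is reversed.

In Section \ref{sec:Counting}, we count these galleries by crossings. The answer is the trace of a product of three infinite matrices, and the correction for the doubled geodesic is a second such trace (Lemma \ref{lem:Traces}). We locate crossings at common subwords, as in \cite{CL87}. Claim \ref{cla:Chains} is an unoriented relative of the Gessel-Reutenauer bijection between words and multisets of necklaces \cite{GR93}. Parlier's upper bound uses a similar encoding of crossings by inversions \cite{Par26}. Park has obtained $q$-series in a different setting by weighting orbits of flows with their linking numbers \cite{Park26}.

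In Section \ref{sec:Comparing}, we show that the matrices in the two traces satisfy an intertwining relation that does not depend on the cone order (Lemma \ref{lem:Intertwine}).

In Section \ref{sec:Product}, we use this relation to cancel everything in the two traces except one eigenvalue, and prove Theorem \ref{thm:Product}. We prove Theorem \ref{thm:Growth} in Section \ref{sec:Growth}.

\subsection{Notation}

We write $(q)_n=(1-q)\cdots(1-q^n)$. The index $j$ is taken modulo 3. We use the Andrews-Gordon identity \cite{And74} in the following form. For $k\geq1$,
\begin{equation}
\label{eq:AG}
 \sum_{n_1,\dots,n_{k-1}\geq0}\frac{q^{L_1^2+\dots+L_{k-1}^2}}{(q)_{n_1}\cdots(q)_{n_{k-1}}}=G_{2k+1}(q),\qquad L_i=n_i+\dots+n_{k-1}.
\end{equation}

\section{Lemmas about galleries}
\label{sec:Galleries}

Label the sides of $T$ by $a_1,a_2,a_3$, so that $a_j$ and $a_{j+1}$ meet at the vertex $v_j$ with angle $\pi/s_j$. Orient $a_j$ toward $v_j$. Carry these labels and orientations to the tiling of $\h$ by the translates of $T$ under $W$. Color a tile black if it lies in $\Gamma T$, and white otherwise.

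A \textbf{mirror} is the fixed geodesic of a reflection in $W$. At a vertex of type $v_j$, the $2s_j$ sides alternate between incoming sides labeled $a_j$ and outgoing sides labeled $a_{j+1}$. Since $s_j$ is odd, each incoming side is opposite an outgoing one. So the sides along a mirror are consistently oriented, and their labels cycle through $a_1,a_2,a_3$. The group $\Gamma$ is transitive on the sides with a given label. Thus the mirrors are the axes of a single closed geodesic $\mu$. There are $\binom{s_j}{2}/s_j=k_j$ orbits of pairs of mirrors crossing at vertices of type $v_j$, so
\[
 \cro(\mu)=k_1+k_2+k_3.
\]

Let $\C\subset\h$ be the trivalent graph dual to the tiling. It is the Cayley graph of $W$. A \textbf{gallery} is an edge path in $\C$, and its word lists the labels of the sides it crosses. A gallery is a shortest path if and only if it crosses no mirror twice \cite{AB08}. The group $\Gamma$ acts freely on $\C$. The quotient $\Theta$ has a black vertex, a white vertex, and three edges $a_1,a_2,a_3$ joining them. Let
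\[
 f_j=a_ja_{j+1}a_j\cdots a_j,\qquad f_j'=a_{j+1}a_ja_{j+1}\cdots a_{j+1}
\]
be the two alternating words of length $s_j$ in $a_j$ and $a_{j+1}$. They are equal in $W$.

\begin{defi}
A path in $\C$ or $\Theta$ is \textbf{admissible} if its word contains no $a_ja_j$ and no $f_j$. A \textbf{line} is a bi-infinite admissible gallery. A \textbf{multiloop} is a finite sum of primitive closed paths in $\Theta$ that lift to lines, where paths are taken up to rotation and reversal.
\end{defi}

The forbidden words are palindromes, so admissibility does not depend on the direction of a path. Call a line periodic if it is invariant under a nontrivial element of $\Gamma$. A multiloop $\beta$ is the same as a finite sum of $\Gamma$-orbits of periodic lines. Two lines \textbf{cross} if they meet in a finite segment, along which one passes from one side of the other to its opposite side. Let $\cro(\beta)$ be the number of $\Gamma$-orbits of unordered crossing pairs of lines of $\beta$, counted with multiplicity. Let $|\beta|$ be the total number of edges in $\beta$.

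\begin{lem}
\label{lem:NormalForm}
There is a map from multiloops to multicurves with the following properties. If $\beta$ maps to $\alpha$, then
\[
 \cro(\beta)=\cro(\alpha),\qquad |\beta|=i(\alpha,\mu).
\]
If $\mu$ has multiplicity $m(\alpha)\geq0$ in $\alpha$, then $\alpha$ has exactly $m(\alpha)+1$ preimages.
\end{lem}

We deduce this from Claims \ref{cla:Unique} and \ref{cla:Lines} at the end of the section. Both claims use the same height function. Number the sides along each mirror by consecutive integers, increasing in the direction of the mirror. The \textbf{height} of a finite gallery is the sum of the numbers of the sides it crosses.

A \textbf{flip} replaces a subword $f_j$ by $f_j'$, which does not move the endpoints of the gallery. The old subgallery crosses $k_j+1$ incoming and $k_j$ outgoing sides at some vertex. The new one crosses the opposite sides. So \emph{each flip raises the height by exactly 1}.

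\begin{claim}
\label{cla:Unique}
Any two tiles are joined by exactly one admissible gallery. It is a shortest path, and it can be reached from every other shortest path by flips.
\end{claim}
\begin{proof}
Consider the rewriting rules $a_ja_j\to\emptyset$ and $f_j\to f_j'$, which are defining relations for $W$. The first shortens a gallery. The second keeps its length and raises its height. Only finitely many galleries of a given length start at a given tile, so every sequence of rewritings terminates.

By Newman's lemma, each element of $W$ has a unique admissible word provided that, whenever two left-hand sides overlap, the two possible rewritings can be continued to a common word \cite{BO93}. The words $f_j$ and $f_l$ do not overlap for $j\neq l$, because they have different end letters and use different pairs of letters. So any overlap is a word in two letters $a_j,a_{j+1}$. Such a word can only be rewritten to words in these two letters. The admissible ones are $f_j'$ and the alternating words of length less than $s_j$. These $2s_j$ words are distinct in the dihedral group $\langle a_j,a_{j+1}\rangle$, so both rewritings end at the same word.

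No rule increases length. Thus the admissible gallery is shortest, and only flips can occur when we rewrite a shortest gallery.
\end{proof}

In particular, lines are geodesics in $\C$, and \emph{the intersection of two lines is connected}. Since $\C$ is quasi-isometric to $\h$, each line has two endpoints at infinity, and stays within a uniform distance of the hyperbolic geodesic joining them. We say the line \textbf{follows} this geodesic. No element of $\Gamma$ reverses a line, as it would have order two. So a periodic line follows an axis.

Two distinct axes of $\Gamma$ have no common endpoint. Thus a periodic line following $\ell$ crosses each mirror transverse to $\ell$ exactly once, and it crosses no other mirror. This includes the case where $\ell$ is a mirror, since a crossing with $\ell$ would repeat periodically.

\begin{claim}
\label{cla:Lines}
An axis that is not a mirror is followed by exactly one periodic line. A mirror is followed by exactly two, one on each side.
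\end{claim}
\begin{proof}
Let $\ell$ be the axis of $g\in\Gamma$. A subsequence of the admissible galleries from $g^{-n}T$ to $g^nT$ converges to a line following $\ell$.

Only finitely many lines follow $\ell$. To see this, take any finite collection of them, and two points of $\ell$ far out in opposite directions. On each line, choose a tile within a uniform distance of each point. If the points are far enough out, the segments between the chosen tiles are all different. By Claim \ref{cla:Unique}, so are the pairs of tiles, and the number of such pairs is uniformly bounded. As $g$ permutes the lines following $\ell$, they are all periodic. If $\ell$ is a mirror, then reflecting in $\ell$ shows that there is one on each side.

Now suppose that $\sigma\neq\sigma'$ both follow $\ell$, and lie on the same side of $\ell$ if $\ell$ is a mirror. Let $h$ be a nontrivial power of $g$ preserving both, and orient them in the direction of $h$. They cross the same set $\H$ of mirrors, and any mirror separating a tile of $\sigma$ from a tile of $\sigma'$ lies in $\H$. Each mirror in $\H$ has a negative and a positive side, and both lines cross it from the negative side.

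For $H\in\H$, let $\delta(H)$ be the number of the side where $\sigma$ crosses $H$, minus the number of the side where $\sigma'$ does. Then $\delta(hH)=\delta(H)$, and $\delta$ is not identically zero. Let $\delta_0$ be the sum of $\delta$ over the finitely many $\langle h\rangle$-orbits in $\H$. Exchanging $\sigma$ and $\sigma'$ if necessary, we may assume $\delta_0\leq0$.

Fix tiles $C\in\sigma$ and $C'\in\sigma'$. Choose $n_0$ so that $\sigma$ crosses all the mirrors separating $C$ from $C'$ between $h^{-n_0}C$ and $h^{n_0}C$. Fix shortest galleries $\tau^-$ from $h^{-n_0}C$ to $C'$, and $\tau^+$ from $C'$ to $h^{n_0}C$. By the choice of $n_0$, these cross mirrors only from the negative side. Let $\tau_n$ consist of $\tau^-$, then the segment of $\sigma'$ from $C'$ to $h^nC'$, and then $h^n\tau^+$. It crosses no mirror twice, so it is a shortest path.

Let $\sigma_n$ be the segment of $\sigma$ with the same endpoints as $\tau_n$. By Claim \ref{cla:Unique}, we can get from $\tau_n$ to $\sigma_n$ by flips. The number of flips is the difference in heights, which is $n\delta_0+c$ for a constant $c$. So it is bounded independently of $n$. But a flip moves the crossing point on at most $\max s_j$ mirrors, while $\tau_n$ and $\sigma_n$ cross at least $n$ mirrors at different sides. For large $n$ this is a contradiction.
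\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:NormalForm}]
Send each periodic line to the axis it follows. The two lines following a mirror lie in different $\Gamma$-orbits, since an element of $\Gamma$ taking one to the other would reverse the mirror and have order two. So by Claim \ref{cla:Lines}, $\mu$ has two preimages and every other closed geodesic has one. This gives the count $m(\alpha)+1$.

The two lines following a mirror are disjoint. Two lines following different axes have four distinct endpoints, and their intersection is empty or a finite segment. So they cross exactly when their endpoints are linked, that is, when the axes cross. Hence $\cro(\beta)=\cro(\alpha)$. Finally, the edges of a periodic line correspond to the mirrors transverse to its axis, so $|\beta|=i(\alpha,\mu)$.
\end{proof}

\section{Counting multiloops}
\label{sec:Counting}

Fix an odd number $s\geq3$ and set $J=s-2$. For nonnegative integers $x_0,\dots,x_J$ and $y_0,\dots,y_{J-1}$, let $y_J=0$ and
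\[
 N_m=\sum_{l\geq m}(x_l+y_l),\qquad (q)_{x,y}=\prod_m (q)_{x_m}(q)_{y_m}.
\]
We say $(x,y)$ has \textbf{type} $(d,n)$ if
\begin{equation}
\label{eq:Type}
 \sum_m y_m=d,\qquad \sum_m x_m=n,\qquad \sum_{m\text{ even}}x_m=\sum_{m\text{ even}}y_m.
\end{equation}
Summing over all $(x,y)$ of type $(d,n)$, define
\[
 S(d,n)=\sum\frac{q^{\frac12\sum_{m=1}^JN_m^2}}{(q)_{x,y}},\qquad
 \hat S(d,n)=\sum\frac{q^{\frac12\sum_{m=1}^J(N_m+1)^2}}{(q)_{x,y}}.
\]
Let $M_s$ and $\hat M_s$ be the matrices, indexed by $d,n\geq0$, with entries
\[
 M_s(d,n)=q^{dn}(q)_d(q)_n\,S(d,n),\qquad \hat M_s(d,n)=q^{dn+d+n+\frac12}(q)_d(q)_n\,\hat S(d,n).
\]
By \eqref{eq:Type} we have $|n-d|\leq N_1$. So both entries lie in $q^{(d^2+n^2)/2}\,\mathbb Z[[q^{1/2}]]$, and products and traces of these matrices converge as formal power series.

\begin{lem}
\label{lem:Traces}
The numbers $N(K)$ are finite, and
\[
 \sum_K N(K)\,q^K=\tr(M_{s_1}M_{s_2}M_{s_3})-\tr(\hat M_{s_1}\hat M_{s_2}\hat M_{s_3}).
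\]
\end{lem}

To prove this, we cut a multiloop $\beta$ into pieces. A \textbf{run} is a maximal subpath of length at least 2 whose word alternates between two letters. A run in $a_j$ and $a_{j+1}$ goes around a vertex of type $v_j$. Its \textbf{depth} is its length minus 2. A \textbf{switch} is a path of three edges in $\Theta$ with three different labels. Consecutive runs share exactly one edge, which is the middle edge of a switch.

Up to reversal, there are two switches with middle edge $a_j$. One has $a_{j+1}$ at the black end of $a_j$, and the other has it at the white end. They occur equally often in $\beta$. Indeed, if $\beta$ passes $e_l$ times over $a_l$, then it turns between $a_j$ and $a_{j+1}$ exactly $\frac12(e_j+e_{j+1}-e_{j-1})$ times at each of the two vertices of $\Theta$. Let $d_j$ be the number of occurrences of each of these two switches.

Orient each run counterclockwise around its vertex. A run around $v_j$ is then determined by its depth and its last letter. Let $x^j_m$ be the number of runs of depth $m$ around $v_j$ that end with $a_{j+1}$, and let $y^j_m$ be the number that end with $a_j$. Admissibility says exactly that $m\leq s_j-2$, and that $y^j_{s_j-2}=0$.

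Of the two switches with middle edge $a_j$, one is where runs around $v_j$ begin, and the other is where they end. The same holds for $a_{j+1}$. A run begins and ends with the same letter when its depth is odd. So the number of runs attached to each switch is correct exactly when
\begin{equation}
\label{eq:Data}
 (x^j,y^j)\text{ has type }(d_j,d_{j+1})\quad\text{for } j=1,2,3.
\end{equation}
We write $N^j_m$ for the numbers $N_m$ of $(x^j,y^j)$. A run of depth $m$ has $m+2$ edges, and shares one with each neighbor. Therefore
\begin{equation}
\label{eq:Length}
 |\beta|=\sum_j\sum_{m\geq0}N^j_m.
\end{equation}

Write $\cro(\beta)=\cro_1(\beta)+\cro_2(\beta)$, where $\cro_1$ counts the crossings whose common segment contains a switch. We treat the two terms separately.

\begin{claim}
\label{cla:Chains}
Fix numbers $d_j,x^j_m,y^j_m$ satisfying \eqref{eq:Data}. Summing over all multiloops with these data,
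\[
 \sum_\beta q^{\cro_1(\beta)}=\prod_{j=1}^3\frac{(q)_{d_j}^2}{(q)_{x^j,y^j}}.
\]
\end{claim}
\begin{proof}
A \textbf{chain} of size $L$ is an oriented admissible path in $\Theta$ that begins and ends with a switch, and contains $L+1$ switches in all. Chains of size 0 are switches, and chains of size 1 correspond to runs. No chain $w$ equals its reverse $\bar w$. We write $rw$ and $wr'$ for the extensions of $w$ by one run at its start and at its end. Each forbidden word $f_j$ would have to lie inside one run, so $r$ and $r'$ can be chosen independently. The possible extensions at either end branch off from one another, so they are ordered from left to right.

An \textbf{$L$-system} assigns an integer $n(w)=n(\bar w)\geq0$ to each chain of size at most $L$, so that
\[
 n(w)=\sum_r n(rw)=\sum_{r'}n(wr')
\]
whenever $w$ has size less than $L$. Our data form a 1-system. A multiloop gives an $L$-system for every $L$, by counting occurrences of $w$ in either direction.

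Suppose two distinct lines of $\beta$ share a switch, and let $w$ be their longest common chain. Then they contain chains $r_1wr_1'$ and $r_2wr_2'$ with $r_1\neq r_2$ and $r_1'\neq r_2'$. They cross exactly when these two pairs are oppositely ordered. Thus $\cro_1(\beta)$ is the sum, over all chains up to reversal, of
\[
 \inv(w)=\sum_{r_1<r_2,\ r_1'>r_2'}n(r_1wr_1')\,n(r_2wr_2').
\]

For $L\geq1$, give an $L$-system the weight
\[
 q^{\sum_{|w|\leq L-2}\inv(w)}\prod_{|w|=L-1}(q)_{n(w)}\Big/\prod_{|w|=L}(q)_{n(w)}.
\]
Here $|w|$ is the size of $w$, and chains are taken up to reversal. The weight of our 1-system is the right side of the claim. We show that the weight of an $L$-system is the sum of the weights of the $(L+1)$-systems extending it.

To extend an $L$-system, we choose for each pair $\{w,\bar w\}$ of size $L-1$ a matrix $n(rwr')$ of nonnegative integers, with row sums $n(rw)$ and column sums $n(wr')$. These choices are independent. Summing over the matrices for a single $w$,
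\begin{equation}
\label{eq:MacMahon}
 \sum\frac{q^{\inv(w)}}{\prod_{r,r'}(q)_{n(rwr')}}=\frac{(q)_{n(w)}}{\prod_r(q)_{n(rw)}\prod_{r'}(q)_{n(wr')}}.
\end{equation}
This follows from MacMahon's theorem, which says that the words with $n_l$ letters equal to $l$ are counted by inversions by $(q)_{\sum n_l}/\prod(q)_{n_l}$ \cite[Chapter 3]{And76}. Indeed, take the words with $n(wr')$ letters equal to $r'$, and cut them into consecutive blocks of lengths $n(rw)$. The contents of the blocks form a matrix as above, and $\inv(w)$ counts the inversions between different blocks. Applying MacMahon's theorem to the whole word and to each block gives \eqref{eq:MacMahon}.

Now multiply \eqref{eq:MacMahon} over all pairs $\{w,\bar w\}$ of size $L-1$. Each chain of size $L$, taken up to reversal, occurs in the denominator twice, once for each end. One occurrence cancels the numerator in the weight of the $(L+1)$-systems. What remains is the weight of the $L$-system.

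It remains to let $L$ grow. Every $L$-system can be extended indefinitely. Along such an extension, the number of chains of size $L$ with $n(w)>0$ is nondecreasing and bounded. So eventually each of them has a unique extension at each end, and these chains fit together into finitely many closed paths. No closed admissible path is its own reverse, so the extension comes from a unique multiloop. Only finitely many multiloops have the given data. Hence, for large $L$, the $L$-systems extending the data correspond bijectively to these multiloops. For large $L$, the two products in the weight also cancel, and the weight is $q^{\cro_1(\beta)}$.
\end{proof}

\begin{claim}
\label{cla:Local}
For any multiloop $\beta$,
\[
 \cro_2(\beta)=\sum_{j=1}^3\Big(d_jd_{j+1}+\frac12\sum_{m\geq1}(N^j_m)^2\Big).
\]
\end{claim}
\begin{proof}
Consider two lines whose common segment contains no switch. Suppose first that it is a single edge labeled $a_j$. Then either the lines turn around opposite endpoints of the dual side and do not cross, or they form the two switches with middle edge $a_j$ and do cross. This contributes $d_j^2$.

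Otherwise, the segment is the overlap of two runs around the same vertex, say of type $v_j$. Number the sides at this vertex counterclockwise, so that runs become intervals of integers. The stabilizer of the vertex acts by even translations. Runs have at most $s_j$ edges, so two of them overlap in at most one interval of the $2s_j$ sides. At each end of the overlap exactly one run stops, since if both stopped the lines would share a switch. The line whose run stops leaves on the side away from the vertex. So the lines cross exactly when different runs stop at the two ends.

Take two runs of $\beta$ around $v_j$, of depths $m\leq m'$. Place the second at $[0,m'+1]$, and the first at $[t-m-1,t]$. They give a crossing of this kind exactly when
\[
 1\leq t\leq m\qquad\text{or}\qquad m'+2\leq t\leq m'+m+1.
\]
The parity of $t$ is prescribed: $t\equiv m'+1$ if and only if the runs end with the same letter. If $m$ or $m'$ is even, there are $m$ values of $t$. If both are odd, there are $m-1$ when the last letters agree, and $m+1$ when they differ.

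Give a run the sign $\epsilon=0$ if its depth is even. If its depth is odd, let $\epsilon=1$ when it ends with $a_{j+1}$, and $\epsilon=-1$ when it ends with $a_j$. The count above is then $\min(m,m')-\epsilon\epsilon'$. For a run and its own translates we get half of this. By \eqref{eq:Data}, the signs add up to $d_{j+1}-d_j$. So the runs around $v_j$ contribute
\[
 \frac12\sum_{m\geq1}(N^j_m)^2-\frac12(d_{j+1}-d_j)^2.
\]
Adding these to $\sum_jd_j^2$ proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Traces}]
Sum Claims \ref{cla:Chains} and \ref{cla:Local} over all data, and write $\prod_j(q)_{d_j}^2$ as $\prod_j(q)_{d_j}(q)_{d_{j+1}}$. This gives
\[
 \sum_\beta q^{\cro(\beta)}=\tr(M_{s_1}M_{s_2}M_{s_3}).
\]
In particular, finitely many multiloops have a given number of crossings, so $N(K)$ is finite. Passing from $M_{s_j}$ to $\hat M_{s_j}$ multiplies each term by $q$ to the power $\sum_{m\geq0}N^j_m+k_j$. So by \eqref{eq:Length},
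\[
 \sum_\beta q^{\cro(\beta)+|\beta|+\cro(\mu)}=\tr(\hat M_{s_1}\hat M_{s_2}\hat M_{s_3}).
\]
By Lemma \ref{lem:NormalForm}, the first sum is $\sum_\alpha(m(\alpha)+1)q^{\cro(\alpha)}$. Since $\cro(\alpha+\mu)=\cro(\alpha)+i(\alpha,\mu)+\cro(\mu)$, the second is
\[
 \sum_\alpha(m(\alpha)+1)q^{\cro(\alpha+\mu)}=\sum_\alpha m(\alpha)q^{\cro(\alpha)}.
\]
Subtracting gives the lemma.
\end{proof}

\section{Comparing the two matrices}
\label{sec:Comparing}

In this section $s$ is fixed. We set $\hat M_s(-1,n)=\hat S(-1,n)=0$.

\begin{lem}
\label{lem:Intertwine}
For all $d,n\geq0$,
\[
 q^{n+\frac12}M_s(d,n)-(1-q^{n+1})M_s(d,n+1)=q^{d+\frac12}\hat M_s(d,n)-(1-q^d)\hat M_s(d-1,n).
\]
\end{lem}

We drop the conditions \eqref{eq:Type}, and instead record the first and last letters of runs with variables $u,u'$ and $z,z'$. Let $u_m=u$ for even $m$, and $u_m=u'$ for odd $m$. Summing over all $(x,y)$, let
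\[
 F=\sum\frac{q^{\frac12\sum_{m=1}^JN_m^2}}{(q)_{x,y}}\prod_m(u_mz')^{x_m}(u_{m+1}z)^{y_m}.
\]
Define $\hat F$ in the same way, with $(N_m+1)^2$ in place of $N_m^2$. Then $S(d,n)$ and $\hat S(d,n)$ are the coefficients of $(uz)^d(u'z')^n$ in $F$ and $\hat F$.

Let $U,U',Z,Z'$ be the operators that multiply $u,u',z,z'$, respectively, by $q$. Let $\partial_u=u^{-1}(1-U)$, and similarly for the other three variables. We have $\partial_u(uh)=(1-qU)h$ for any series $h$. Call a series \textbf{balanced} if each of its monomials has the same degree in $u,u'$ as in $z,z'$. On balanced series, such as $F$ and $\hat F$, we have $UU'=ZZ'$.

\begin{claim}
\label{cla:FirstOrder}
The following relations hold.
\begin{align}
 \partial_{z'}F&=uF+q^{1/2}Z'\partial_zF, \label{eq:R1}\\
 \partial_zF&=u'F+q^{1/2}Z\big(\partial_{z'}F-(q^{-1/2}u+u')\hat F\big), \label{eq:R2}\\
 \partial_{u'}F&=zF+q^{1/2}U'\partial_uF, \label{eq:R3}\\
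 \partial_{u'}\hat F&=z\hat F+q^{3/2}U'\partial_u\hat F. \label{eq:R4}
\end{align}
\end{claim}
\begin{proof}
Let $X_m=\sum_{l\geq m}x_l$ and $Y_m=\sum_{l\geq m}y_l$. Write $\langle\phi\rangle$ for the series $F$ with a factor $\phi(x,y)$ inserted in each term. Raising $x_m$ or $y_m$ by one multiplies the power of $q$ in that term by
\[
 \omega_m=q^{N_1+\dots+N_m+m/2}.
\]
Note that $\omega_0=1$, $\omega_{m+1}=\omega_mq^{X_{m+1}+Y_{m+1}+1/2}$ and $\langle\omega_J\rangle=\hat F$.

The operator $1-Z'$ inserts the factor $1-q^{X_0}$, which telescopes in two ways:
\[
 1-q^{X_0}=\sum_m(1-q^{x_m})q^{X_{m+1}}=\sum_m(1-q^{x_m})q^{X_0-X_m}.
\]
In the $m$-th summand, replace $x_m$ by $x_m+1$, so that the first factor cancels against $(q)_{x_m+1}$. Doing the same for $y$, we get
\begin{align}
 \partial_{z'}F&=\sum_{m=0}^Ju_m\langle\omega_mq^{X_{m+1}}\rangle=\sum_{m=0}^Ju_m\langle\omega_mq^{X_0-X_m}\rangle, \label{eq:X}\\
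 \partial_zF&=\sum_{m=0}^{J-1}u_{m+1}\langle\omega_mq^{Y_{m+1}}\rangle=\sum_{m=0}^{J-1}u_{m+1}\langle\omega_mq^{Y_0-Y_m}\rangle. \label{eq:Y}
\end{align}

In the second sum of \eqref{eq:X}, term $0$ is $uF$. Term $m+1$ is $q^{1/2}Z'$ applied to term $m$ of the first sum of \eqref{eq:Y}. This proves \eqref{eq:R1}.

In the second sum of \eqref{eq:Y}, term $0$ is $u'F$. Term $m+1$ is $q^{1/2}Z$ applied to term $m$ of the first sum of \eqref{eq:X}. This time the terms $m=J-1$ and $m=J$ of that sum are left over. Since $J$ is odd and $Y_J=0$, they equal $q^{-1/2}u\hat F$ and $u'\hat F$. This proves \eqref{eq:R2}.

Exchanging $x_m$ with $y_m$ for all even $m$ shows that $F$ and $\hat F$ are symmetric under $(u,u')\leftrightarrow(z,z')$. So \eqref{eq:R3} follows from \eqref{eq:R1}. For $\hat F$, the factor $\omega_m$ becomes $q^m\omega_m$. The same argument then gives \eqref{eq:R4}.
\end{proof}

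\begin{claim}
\label{cla:SecondOrder}
We have
\[
 \partial_{u'}\partial_{z'}F=q^{1/2}U'Z^{-1}F+q^{-1/2}uz\hat F-qZZ'\hat F.
\]
\end{claim}
\begin{proof}
Consider the balanced series
\[
 A=F-q^{1/2}Z\hat F,\qquad B=q^{1/2}F-\hat F,\qquad E=U'\partial_u\partial_zF-ZB.
\]
We first show that $E=0$. Applying $\partial_z$ to \eqref{eq:R3} gives
\begin{equation}
\label{eq:Mixed}
 \partial_{u'}\partial_zF=(1-qZ)F+q^{1/2}U'\partial_u\partial_zF=A+q^{1/2}E.
\end{equation}
Substituting \eqref{eq:R1} into \eqref{eq:R2} gives $(1-qZZ')\partial_zF=u'A+uZB$. Therefore
\[
 (1-qZZ')\partial_{u'}\partial_zF=(1-qU')A+Z(u\,\partial_{u'}B).
\]
By \eqref{eq:R3} and \eqref{eq:R4}, $u\,\partial_{u'}B=uzB+qU'(1-U)(F-q^{1/2}\hat F)$. We also have
\[
 Z(F-q^{1/2}\hat F)=A-(1-Z)F,\qquad (1-U)(1-Z)F=uz\,\partial_u\partial_zF.
\]
Hence $Z(u\,\partial_{u'}B)=qU'(1-U)A-q\,uzE$, and so
\[
 (1-qZZ')\partial_{u'}\partial_zF=(1-qUU')A-q\,uzE.
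\]
Comparing with \eqref{eq:Mixed}, we find $(1-qZZ')E=-q^{1/2}uzE$. If $E$ were nonzero, its terms of lowest degree would survive on the left and not appear on the right. So $E=0$.

Next, apply $\partial_{u'}$ to \eqref{eq:R1}, and use \eqref{eq:R3} and \eqref{eq:Mixed}. This gives
\begin{equation}
\label{eq:Almost}
 \partial_{u'}\partial_{z'}F=uzF+q^{1/2}U'(1-U)F+q^{1/2}Z'F-qZZ'\hat F.
\end{equation}
Multiplying $E=0$ by $uz$ gives $U'(1-U)(1-Z)F=q^{-1}Z(uzB)$. Equivalently,
\[
 uzF=q^{-1/2}uz\hat F+q^{1/2}U'(1-U)(Z^{-1}-1)F.
\]
Substitute this into \eqref{eq:Almost}. The claim follows because $UU'Z^{-1}F=Z'F$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Intertwine}]
The coefficient of $(uz)^d(u'z')^n$ in Claim \ref{cla:SecondOrder} reads
\[
 (1-q^{n+1})^2S(d,n+1)=q^{n-d+\frac12}S(d,n)+q^{-\frac12}\hat S(d-1,n)-q^{d+n+1}\hat S(d,n).
\]
Multiplying by $q^{dn+d}(q)_d(q)_n$ gives the lemma.
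\end{proof}

\section{The product formula}
\label{sec:Product}

\begin{proof}[Proof of Theorem \ref{thm:Product}]
Let $P$ be the upper triangular matrix whose nonzero entries are
\[
 P(0,0)=1,\qquad P(n,n+1)=q^{n+\frac12},\qquad P(n+1,n+1)=-(1-q^{n+1})\qquad(n\geq0).
\]
It does not depend on $s$. Its diagonal entries are units, so it has an upper triangular inverse over $\mathbb Z[[q^{1/2}]]$. The row vector $\lambda(d)=q^{d^2/2}/(q)_d$ satisfies $\lambda P=(1,0,0,\dots)$. Thus $\lambda$ is the top row of $P^{-1}$.

Let $D$ be $P$ with its leftmost column removed. Lemma \ref{lem:Intertwine} says that $M_sD=D\hat M_s$. In other words,
\[
 P^{-1}M_sP=\begin{pmatrix}g_s&0\\ *&\hat M_s\end{pmatrix},\qquad\text{where}\quad g_s=\sum_d\lambda(d)M_s(d,0)=\sum_dq^{d^2/2}S(d,0).
\]
Modulo any power of $q$, the matrices $M_s$ and $\hat M_s$ have only finitely many nonzero entries. So we may conjugate by $P$ inside the trace, and we get
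\[
 \tr(M_{s_1}M_{s_2}M_{s_3})=g_{s_1}g_{s_2}g_{s_3}+\tr(\hat M_{s_1}\hat M_{s_2}\hat M_{s_3}).
\]
By Lemma \ref{lem:Traces}, it remains to show that $g_s=G_s$.

Write $s=2k+1$. If $(x,y)$ has type $(d,0)$, then $x=0$, and $y_m=0$ for all even $m$. The remaining variables are $n_i=y_{2i-1}$ for $1\leq i\leq k-1$. In the notation of \eqref{eq:AG}, we have $N_{2i-2}=N_{2i-1}=L_i$, and all later $N_m$ vanish. Since $d=N_0$, the exponent of $q$ in $g_s$ is
\[
 \tfrac12\sum_{m\geq0}N_m^2=L_1^2+\dots+L_{k-1}^2.
\]
So $g_s$ is the left side of \eqref{eq:AG}, and $g_s=G_s$.
\end{proof}

\begin{rem}
For cone orders $(3,3,5)$, expanding the definitions shows that the two traces in Lemma \ref{lem:Traces} begin
\[
 1+q+q^2+q^3+3q^4+2q^5+3q^6+3q^7+O(q^8)\qquad\text{and}\qquad q^4+O(q^8).
\]
The term $q^4$ in the second trace removes the extra copy of $\mu$. The difference agrees with $G_5$ to this order.
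\end{rem}

\section{Growth rates}
\label{sec:Growth}

\begin{proof}[Proof of Theorem \ref{thm:Growth}]
By the Jacobi triple product identity,
\[
 G_s(q)=\prod_{n\geq1}(1-q^n)^{-1}\sum_{n\in\mathbb Z}(-1)^nq^{(sn^2+n)/2}.
\]
Set $q=e^{-t}$, and let $t\to0$ in any sector $|\arg t|\leq\theta<\pi/2$. Poisson summation and the transformation law of the eta function give
\[
 G_s(e^{-t})\sim\frac{2\cos(\pi/2s)}{\sqrt s}\exp\Big(\frac{\pi^2}{6t}\Big(1-\frac3s\Big)\Big).
\]
So by Theorem \ref{thm:Product}, $\sum N(K)e^{-Kt}\sim ce^{b/t}$ in every such sector, where
\[
 c=\prod_j\frac{2\cos(\pi/2s_j)}{\sqrt{s_j}},\qquad b=\frac{\pi^2|\chi|}{2}.
\]
Some $s_j$ is at least 5, so the product contains a factor $(1-q)^{-1}$, and $N(K)$ is nondecreasing. Under these hypotheses, Ingham's Tauberian theorem \cite{BJM23} states that
\[
 N(K)\sim\frac{c\,b^{1/4}}{2\sqrt\pi\,K^{3/4}}\,e^{2\sqrt{bK}}.
\]
This is the first statement. Summing over $K$ gives the upper bound in the second.

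For the lower bound we follow \cite{AS18}. Let $X\to\O$ be a finite regular cover by a closed surface, with deck group $H$. There are $e^{(1+o(1))L}$ closed geodesics of length at most $L$ on $X$. By Lalley's equidistribution theorem, all but a vanishing proportion of them are close to the unit length Liouville current once they are divided by their length. This current is $H$-invariant, its intersection number with itself is $1/(\pi^2|H||\chi|)$, and the intersection form on currents is continuous (see \cite[Section 2]{AS18}).

For such a geodesic $\gamma$, the multicurve $\sum_{h\in H}h\gamma$ therefore has at most $(1+o(1))|H|L^2/(2\pi^2|\chi|)$ self-intersections. It is the preimage of a multiple of a closed geodesic $\gamma_0$ on $\O$. So
\[
 \cro(\gamma_0)\leq(1+o(1))\frac{L^2}{2\pi^2|\chi|}.
\]
Each $\gamma_0$ arises from at most $|H|$ geodesics $\gamma$. Taking $L=(\pi-\epsilon)\sqrt{2|\chi|K}$ and letting $\epsilon\to0$ completes the proof.
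\end{proof}

\begin{thebibliography}{CMP19}

\bibitem[AB08]{AB08} P. Abramenko and K. Brown, \emph{Buildings: Theory and Applications}, Grad. Texts in Math. 248, Springer, 2008.

\bibitem[And74]{And74} G. Andrews, An analytic generalization of the Rogers-Ramanujan identities for odd moduli, \emph{Proc. Nat. Acad. Sci. U.S.A.} 71 (1974).

\bibitem[And76]{And76} G. Andrews, \emph{The Theory of Partitions}, Addison-Wesley, 1976.

\bibitem[AS18]{AS18} T. Aougab and J. Souto, Counting curve types, \emph{Amer. J. Math.} 140 (2018).

\bibitem[BJM23]{BJM23} K. Bringmann, C. Jennings-Shaffer and K. Mahlburg, On a Tauberian theorem of Ingham and Euler-Maclaurin summation, \emph{Ramanujan J.} 61 (2023).

\bibitem[BO93]{BO93} R. Book and F. Otto, \emph{String-Rewriting Systems}, Springer, 1993.

\bibitem[BS85]{BS85} J. Birman and C. Series, Geodesics with bounded intersection number on surfaces are sparsely distributed, \emph{Topology} 24 (1985).

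\bibitem[CL87]{CL87} M. Cohen and M. Lustig, Paths of geodesics and geometric intersection numbers I, in \emph{Combinatorial Group Theory and Topology}, Ann. of Math. Stud. 111, 1987.

\bibitem[CMP19]{CMP19} M. Chas, C. McMullen and A. Phillips, Almost simple geodesics on the triply-punctured sphere, \emph{Math. Z.} 291 (2019).

\bibitem[DP18]{DP18} P. Dehornoy and T. Pinsky, Coding of geodesics and Lorenz-like templates for some geodesic flows, \emph{Ergodic Theory Dynam. Systems} 38 (2018).

\bibitem[ES16]{ES16} V. Erlandsson and J. Souto, Counting curves in hyperbolic surfaces, \emph{Geom. Funct. Anal.} 26 (2016).

\bibitem[GR93]{GR93} I. Gessel and C. Reutenauer, Counting permutations with given cycle structure and descent set, \emph{J. Combin. Theory Ser. A} 64 (1993).

\bibitem[Her94]{Her94} S. Hermiller, Rewriting systems for Coxeter groups, \emph{J. Pure Appl. Algebra} 92 (1994).

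\bibitem[Mam02]{Mam02} M. Mamaghani, Rewriting systems and the complete growth series for triangular Coxeter groups, \emph{Math. Notes} 71 (2002).

\bibitem[Park26]{Park26} S. Park, Flow loops and quantum groups, arXiv:2605.21382.

\bibitem[Parl26]{Par26} H. Parlier, Counting curves with bounded intersection, arXiv:2610.32723.

\bibitem[Sap16]{Sapir} J. Sapir, A Birman-Series type result for geodesics with infinitely many self-intersections, arXiv:1609.00428.

\bibitem[Tor26]{Tor26} T. Torkaman, Entropy and self-intersection number of geodesic currents on compact hyperbolic surfaces, arXiv:2604.05174.

\end{thebibliography}

\end{document}
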